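# A short proof of Zakrzewski's reality theorem by inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakrzewski constructed the phase space of the $SO(n)$-covariant Poisson Euclidean space as a real form of a holomorphic Poisson manifold. The construction rests on his theorem that a certain nonlinear conjugation preserves the bracket. We show that, after an inversion of the momentum, this conjugation just exchanges two vectors. The theorem then follows from the symmetry of one matrix, which is computed in two lines. As complements, we derive his two criteria for the Jacobi identity from a single calculation, and we prove that the real form is symplectic at every point.

## 1. The theorem and its background

Fix $n\ge 2$ and $\varepsilon\in\mathbb R$, and put $h=i\varepsilon$. Vectors in $\mathbb C^n$ are columns, $u\cdot v=u^Tv$ is the bilinear scalar product, and $u^2=u\cdot u$. For vector-valued functions $u,v$, we write $\{u,v\}$ for the matrix with entries $\{u_j,v_k\}$.

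**The bracket.** Let $(x,p)$ be coordinates on $\mathbb C^n\times\mathbb C^n$. For $A\in so(n)$, let $D_A$ be the vector field with $D_Ax=Ax$ and $D_Ap=Ap$. Given an antisymmetric tensor $r=\sum_\nu A_\nu\otimes B_\nu$ with $A_\nu,B_\nu\in so(n,\mathbb R)$, put

$$
\{f,g\}=\{f,g\}_r+\{f,g\}_0,\qquad \{f,g\}_r=\sum_\nu (D_{A_\nu}f)(D_{B_\nu}g), \tag{1}
$$

where $\{\,,\}_0$ is the antisymmetric biderivation defined by

$$
\{x,x\}_0=\{p,p\}_0=0,\qquad \{p,x\}_0=(1+h\,p\cdot x)I+h\,(px^T-xp^T). \tag{2}
$$

The bracket of [Z, §7] is the case of the standard $r$-matrix

$$
r=\varepsilon\sum_{j<k<j'}M_{jk}\wedge M_{kj'}, \tag{3}
$$

where $M_{jk}=e_je_k^T-e_ke_j^T$, $j'=n+1-j$ and $A\wedge B=A\otimes B-B\otimes A$.

**The conjugation.** Put $\Lambda=1+2h\,p\cdot x+h^2p^2x^2$ and $U=\{\Lambda\neq0\}$. Define an antiholomorphic map $\psi$ on $U$, and an operation on holomorphic functions, by

$$
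\psi(x,p)=\Big(\bar x,\ \overline{(p+hp^2x)/\Lambda}\Big),\qquad f^*=\overline{f\circ\psi}.
$$

Thus $*$ is antilinear and multiplicative, and

$$
h^*=-h,\qquad x^*=x,\qquad p^*=\frac{p+hp^2x}{\Lambda}.
$$

On vectors and matrices, $*$ acts entrywise, without transposition.

**Theorem 1 (reality theorem).** *The map $\psi$ is an involution of $U$. For every $r\in\bigwedge^2so(n,\mathbb R)$ and all holomorphic functions $f,g$ on an open subset of $U$,*

$$
\{f,g\}^*=\{f^*,g^*\}. \tag{4}
$$

For the $r$-matrix (3) this is Theorem 7.1 of [Z], in the arXiv numbering. Zakrzewski calls it the fundamental theorem of the orthogonal case. The other two theorems of [Z] are criteria for the Jacobi identity. They are not needed for (4), and we prove them in Section 3.

**Previous work.** The conjugation is the classical counterpart of the one found by Ogievetsky and Zumino [OZ] for derivatives on quantum Euclidean space, and Zakrzewski follows their method. He first computes the brackets of the coordinates with $x^2$, $p^2$, $p\cdot x$ and $\Lambda$. He then verifies (4) for $\{p,x\}$ and for $\{p,p\}$ by two separate index calculations, carrying the components of $r$ through both. I know of no simpler proof in the literature.

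In related work, Fiore [F] starts from the formulas of [OZ] and rewrites the quantum conjugation using the ribbon element. Majid [M] relates special conformal transformations to braided commutators. Lu and Mouquin [LM] develop a general theory of mixed product brackets, such as the quadratic ones in Section 3.

**What is new.** The contribution is the proof in Section 2. The splitting (1) is already in [Z], where it serves to compute brackets with invariant functions. The formula for $p^*$ is a special conformal transformation, and it is classical that an inversion turns such a map into a translation. The new step is to use this fact to choose coordinates. In them $*$ is linear and only one bracket has to be computed. No components of $r$ and no brackets with $\Lambda$ occur, and the case $\{p,p\}$ needs no calculation of its own.

Section 4 uses the same coordinates to prove that the real form is nondegenerate everywhere, which is not checked in [Z].

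## 2. Proof of Theorem 1

If $\varepsilon=0$, then $\psi$ is ordinary conjugation and (1) has real coefficients, so the theorem is clear. Let $\varepsilon\ne0$. On the dense open subset $U'=\{p^2\Lambda\neq0\}$ of $U$, put

$$
a=\frac{p}{p^2},\qquad b=a+hx .
$$

**The conjugation exchanges $a$ and $b$.** We have $a^2=1/p^2$ and $b^2=\Lambda/p^2$. Hence

$$
x=\frac{b-a}{h},\qquad p=\frac{a}{a^2},\qquad p^*=\frac{b}{b^2}.
$$

So $(a,b)$ are coordinates identifying $U'$ with $\{a^2b^2\ne0\}$. Since $\bar h=-h$, the same formulas show that $\psi(a,b)=(\bar b,\bar a)$. In other words,

$$
a^*=b,\qquad b^*=a .
$$

In particular $\Lambda=b^2/a^2$ satisfies $\Lambda^*\Lambda=1$. By continuity this holds on all of $U$. Thus $\psi(U)\subset U$, and $\psi^2=\mathrm{id}$, again by continuity.

**The bracket $\{\,,\}_r$ satisfies (4).** The map $\psi$ commutes with real rotations, so $(D_Af)^*=D_A(f^*)$ for $A\in so(n,\mathbb R)$. Apply this to each factor in (1).

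**The bracket $\{\,,\}_0$ satisfies (4).** Dividing (2) by $p^2$ gives

$$
\{p,x\}_0/p^2=(a\cdot b)I+ab^T-ba^T .
$$

Also by (2), $\{p^2,x\}_0=2p^T\{p,x\}_0=2(p+hp^2x)^T=2p^2\,b^T$. The quotient rule now gives

$$
\{a,x\}_0=\{p,x\}_0/p^2-2ab^T=(a\cdot b)I-ab^T-ba^T=:Q .
$$

Visibly $Q^T=Q$ and $Q^*=Q$. Since $a$ depends only on $p$, and $b=a+hx$, we get

$$
\begin{aligned}
\{a,a\}_0&=0, &\qquad \{a,b\}_0&=hQ,\\
\{b,b\}_0&=h(Q-Q^T)=0, &\qquad \{b,a\}_0&=-hQ .
\end{aligned} \tag{5}
$$

The operation $*$ exchanges the two rows of (5). This is (4) for the coordinates $a,b$. The chain rule extends it to all holomorphic functions on open subsets of $U'$, and continuity extends it from $U'$ to $U$. ∎

The proof of the reality theorem is complete. The remaining two sections are complements.

## 3. The Jacobi identity

We now prove Theorems 6.2 and 6.4 of [Z], and deduce that (1) is a Poisson bracket when $r$ is given by (3). The argument is the usual Yang–Baxter computation, as in [Z] and [LM]. Treating the constant term as one more invariant tensor gives both theorems at once.

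We work over $\mathbb R$ or $\mathbb C$. Write $(A\otimes B)^{jk}_{lm}=A_{jl}B_{km}$, sum over repeated indices, and put

$$
[[w,w]]=[w_{12},w_{13}]+[w_{12},w_{23}]+[w_{13},w_{23}].
$$

**Proposition 2 (Zakrzewski).** *Let $\mathfrak g\subset gl(n)$ be a Lie subalgebra. Let $w=r+s\in\mathfrak g\otimes\mathfrak g$, where $r$ is antisymmetric, $s$ is symmetric and $\mathfrak g$-invariant, and $[[w,w]]=0$. Consider the bracket*

$$
\{x_j,x_k\}=r^{jk}_{lm}x_lx_m,\qquad \{p_l,p_m\}=p_jp_kr^{jk}_{lm},\qquad \{p_l,x_k\}=c\,\delta_{lk}-p_jw^{jk}_{lm}x_m . \tag{6}
$$

*Assume that the Jacobi identity holds for the $x$'s alone and for the $p$'s alone. If $c=0$, then (6) is Poisson. If $c=1$, it is Poisson if and only if $s^{jk}_{lm}=s^{kj}_{lm}$.*

The statement also covers $s+\lambda I\otimes I$ in place of $s$: adjoin the central element $I$ to $\mathfrak g$.

*Proof.* Let $A\in gl(n)$ act on functions as the vector field $(Ax,-A^Tp)$. This action preserves commutators up to an overall sign. The tensor $C=c\,\partial_{p_j}\otimes\partial_{x_j}$ is $gl(n)$-invariant.

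Take functions $f_1,f_2,f_3$, each depending only on $p$ or only on $x$, with the functions of $p$ listed first. For $i<j$, the bracket $\{f_i,f_j\}$ is obtained by applying an operator $T_{ij}$ to $f_i\otimes f_j$ and multiplying the factors. Here $T=r$ for functions of the same type, and $T=w+C$ otherwise. By the Leibniz rule, $\{\{f_1,f_2\},f_3\}$ is obtained in the same way from $(T_{13}+T_{23})T_{12}$. Its cyclic sum is therefore obtained from $-J$, where

$$
J=[T_{12},T_{13}]+[T_{12},T_{23}]+[T_{13},T_{23}].
$$

For the type $(p,x,x)$, the terms without $C$ add up to $[[w,w]]-[w_{12}+w_{13},s_{23}]=0$. Also $[C_{12},C_{13}]=0$. Invariance of $C$ gives $[C_{12},w_{13}+w_{23}]=[C_{13},w_{12}+w_{32}]=0$, so

$$
J=[C_{12},w_{13}+r_{23}]+[C_{13},r_{23}-w_{12}]=[C_{13}-C_{12},s_{23}].
$$

For the type $(p,p,x)$, the terms without $C$ add up to $[[w,w]]-[s_{12},w_{13}+w_{23}]=0$, and likewise

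$$
J=[r_{12}-w_{23},C_{13}]+[r_{12}+w_{13},C_{23}]=[C_{23}-C_{13},s_{12}].
$$

On the triples $(p_l,x_j,x_k)$ and $(p_l,p_m,x_k)$, the cyclic sums are thus

$$
c\,(s^{jk}_{lm}-s^{kj}_{lm})\,x_m\qquad\text{and}\qquad -c\,(s^{jk}_{lm}-s^{kj}_{lm})\,p_j .
$$

Both claims follow. ∎

**The orthogonal case.** We use the standard solution of the classical Yang–Baxter equation [BD, D]. Take a complex semisimple Lie algebra with a nondegenerate invariant symmetric form. Let $H_j$ be an orthonormal basis of a Cartan subalgebra, and choose root vectors with $\langle X_\alpha,X_{-\alpha}\rangle=1$. Then

$$
w_0=\sum_j H_j\otimes H_j+2\sum_{\alpha>0}X_\alpha\otimes X_{-\alpha}\qquad\text{satisfies}\qquad[[w_0,w_0]]=0 .
$$

For the abelian algebra $so(2)$ the same statement is trivial.

Give $so(n,\mathbb C)$ the form in which the $M_{jk}$, $j<k$, are orthonormal. The $M_{jj'}$ span a Cartan subalgebra. The elements $N_{jk}=M_{jk}+iM_{kj'}$, for $j<k<j'$, form a basis of the sum of the positive root spaces. The dual basis of the sum of the negative root spaces is $\frac12\overline{N_{jk}}$. With $r$ as in (3) and $t=h\sum_{j<k}M_{jk}\otimes M_{jk}$, we get

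$$
hw_0=h\sum_{j<j'}M_{jj'}\otimes M_{jj'}+h\sum_{j<k<j'}N_{jk}\otimes\overline{N_{jk}}=r+t .
$$

So $[[r+t,r+t]]=0$. Since $t$ is invariant, this says $[[r,r]]=-[[t,t]]$.

The Jacobiator of the $x$'s alone is therefore an $O(n)$-invariant trivector field on $\mathbb R^n$. Such a field vanishes. Indeed, at a multiple of $e_1$ it is fixed by the sign change of each of $e_2,\dots,e_n$, while every $e_j\wedge e_k\wedge e_l$ is negated by one of these sign changes. The same argument applies to the $p$'s.

Finally, $s=t-hI\otimes I$ has components

$$
s^{jk}_{lm}=h(\delta_{jk}\delta_{lm}-\delta_{jm}\delta_{kl}-\delta_{jl}\delta_{km}),
$$

which are symmetric in $j,k$. With this $s$ and $c=1$, the bracket (6) is exactly (1). Hence (1) is Poisson.

## 4. The real form is symplectic

Let $r$ be given by (3), with $\varepsilon\ne0$, and let $P\subset U$ be the fixed set of $\psi$. A real analytic function on $P$ extends locally to a holomorphic function $f$ with $f^*=f$. By Theorem 1 and Section 3, $P$ is therefore a real analytic Poisson manifold of dimension $2n$. The map $x:P\to\mathbb R^n$ is Poisson for the bracket $\{\,,\}_r$ on $\mathbb R^n$.

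**Proposition 3.** *The manifold $P$ is the disjoint union of the zero section $\{x\in\mathbb R^n,\ p=0\}$ and the set $\{(a,b)=(z,\bar z): z\in\mathbb C^n,\ z^2\neq0\}$. Its Poisson structure is nondegenerate everywhere, and the zero section is Lagrangian.*

Thus all of $P$ is a phase space in the sense of [Z, §3].

*Proof.* The description of $P\cap U'$ follows from $\psi(a,b)=(\bar b,\bar a)$. At a fixed point with $p^2=0$ we have $\bar p=p/\Lambda$. Then $p\cdot\bar p=0$, so $p=0$. Conversely, every $(x,0)$ with $x$ real is fixed.

Along $p=0$ we have $\{p,p\}=0$ and $\{p,x\}=I$. So the bracket is nondegenerate there, and the zero section is Lagrangian.

At any other point of $P$, write

$$
a=\bar b=e^{i\theta}(\alpha u+i\beta v),\qquad \alpha>\beta\ge0,
$$

with $u,v$ real and orthonormal. To do so, choose $\theta$ with $e^{-2i\theta}a^2>0$. The matrix $Q$ has eigenvalue $\beta^2-\alpha^2$ on $u$, eigenvalue $\alpha^2-\beta^2$ on $v$, and eigenvalue $\alpha^2+\beta^2$ on $\{u,v\}^\perp$. In particular it is invertible.

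Let $F=\xi\cdot a+\eta\cdot b$ with constant $\xi,\eta\in\mathbb C^n$, and suppose that $dF$ lies in the kernel of the bracket at this point. By (1) and (5),

$$
Xa+hQ\eta=0,\qquad Xb-hQ\xi=0,\qquad\text{where } X=\sum_\nu(D_{B_\nu}F)A_\nu . \tag{7}
$$

For any $B\in so(n,\mathbb C)$, substituting (7) into $D_BF=\xi\cdot Ba+\eta\cdot Bb$ gives

$$
D_BF=-\frac{2\alpha\beta}{\varepsilon}\big(Bu\cdot Q^{-1}Xv-Bv\cdot Q^{-1}Xu\big).
$$

Since $B$ and $X$ are skew, only the components in $\{u,v\}^\perp$ contribute to these scalar products. Use the $O(n)$-invariant norm $\|B\|^2=\sum_{j<k}|B_{jk}|^2$. The Cauchy–Schwarz inequality yields

$$
|\varepsilon|\,|D_BF|\le\kappa\,\|B\|\,\|X\|,\qquad \kappa=\frac{2\alpha\beta}{\alpha^2+\beta^2}<1 .
$$

The matrices occurring in (3) are distinct members of an orthonormal basis. Hence

$$
\|X\|\le|\varepsilon|\sup_{\|B\|=1}|D_BF|\le\kappa\|X\|.
$$

So $X=0$, and (7) gives $\xi=\eta=0$. ∎
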